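\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Being a factor of a spectral set is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each factor of a bounded spectral product set tiles its complement weakly. We show that such factors cannot be characterized by weak tiling, nor by any condition that can be tested: no algorithm decides whether a finite union of unit squares in the plane is a Cartesian factor of a spectral set. By contrast, tiling and spectrality are both decidable for such sets. The problem remains undecidable for lonely weak tiles, i.e.\ weak tiles which are neither spectral nor tiles. We also find two lonely weak tiles whose product is spectral.
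\end{abstract}
\maketitle

\section{Introduction}

Fuglede \cite{fug} conjectured in 1974 that a set has an orthogonal basis of exponentials exactly when it tiles space by translations. The conjecture is false in general, but both properties imply a linear relaxation of tiling, called weak tiling. Kiss, Londner, Matolcsi and Somlai \cite{lonely} showed that there are also ``lonely'' weak tiles, which have neither property.

\medskip

Tiling and weak tiling pass from a Cartesian product to its factors. A necessary condition for spectrality which behaves in this way can at best tell whether a set is a factor of a spectral set. In this paper we prove that no testable condition achieves this, because the question is undecidable, already for lonely weak tiles in the plane. The proof encodes the word problem for groups into tilings of $\Z^2$ by a single set, in which the translates are weighted by orthogonal projections.

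\medskip

Section \ref{sec2} contains the definitions, the earlier work and the statements. In Section \ref{sec3} we pass from words to graphs, and in Section \ref{sec4} from graphs to tiling equations. The sets are assembled in Section \ref{sec5}.

\section{Spectral sets, products and tiling with projections}\label{sec2}

We write $e(t)=e^{2\pi it}$. A set $\Omega\subset\R^d$ of finite positive measure is {\it spectral} if $L^2(\Omega)$ has an orthogonal basis of functions $e(\lambda\cdot x)$, and it is a {\it tile} if some of its translates partition $\R^d$ up to measure zero. A bounded $\Omega$ is a {\it weak tile} if $1_\Omega*\mu=1_{\Omega^c}$ almost everywhere for a positive, locally finite measure $\mu$. The same terms are used for finite subsets of discrete Abelian groups. By a {\it polyomino} we mean a set $A+[0,1)^2$ with $A\subset\Z^2$ finite and nonempty. It need not be connected.

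\medskip

Counterexamples to Fuglede's conjecture were first found in \cite{tao,mat,tnos}, and Zhang \cite{zhang} has recently found some in the plane. Lev and Matolcsi \cite{conv} proved that bounded spectral sets are weak tiles, and deduced the conjecture for convex bodies. The lonely weak tile of \cite{lonely} lies in $\R^5$, and Fan and Kiss \cite{fk} have since constructed one in a cyclic group.

\medskip

The factors of a spectral product were expected to be spectral \cite{kol,gl}. Somlai \cite{som} disproved this by exhibiting a non-spectral tile as such a factor. Let us call $\Omega$ {\it stably spectral} if $\Omega\times B$ is spectral for some set $B$ of finite positive measure in some $\R^m$. If the two sets are bounded, then $\Omega$ must be a weak tile \cite{weak}. One may therefore hope that the stably spectral sets are precisely the weak tiles, or precisely the tiles and the spectral sets, or that some intermediate condition describes them. Our main result excludes the first two possibilities, and every decidable version of the third.

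\begin{theorem}\label{main}
There is no algorithm which decides whether a given polyomino is stably spectral. This remains so if the algorithm only has to work for polyominoes which are lonely weak tiles.
\end{theorem}

Thus every decidable necessary condition for stable spectrality is satisfied by a planar lonely weak tile which is not a factor of any spectral set. Likewise, every decidable sufficient condition misses a stably spectral lonely weak tile.

\medskip

Translational tiling by one set is undecidable in $\Z^3$ \cite{dl}. In $\Z^2$, however, it is decidable by Bhattacharya's theorem \cite{bhat}. Spectrality of a finite set $A\subset\Z^2$ is also decidable, by Tarski's theorem, since it asks for $|A|$ points of a torus satisfying polynomial equations. So the undecidability in Theorem \ref{main} is not inherited from either of the two classical notions.

\medskip

We will also see that both factors of a spectral set can be lonely.

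\begin{theorem}\label{two}
There are two lonely weak tiles, each a finite union of unit cubes, whose Cartesian product is spectral.
\end{theorem}

Our tool is the following notion, modelled on the quantum versions of graph colourings and independent sets (see \cite{mr}). All projections are orthogonal. We often use the fact that finitely many projections whose sum is at most $I$ are pairwise orthogonal.

\begin{definition}
A finite subset $A$ of an Abelian group $G$ {\it tiles with projections} if there are projections $Q_g$, $g\in G$, on a nonzero Hilbert space such that
\begin{equation}\label{tile}
\sum_{a\in A}Q_{g+a}=I\qquad(g\in G).
\end{equation}
We call \eqref{tile} the {\it tiling equation} of $A$. A projection on $\C^n$ is {\it flat} if its range has a (possibly empty) orthogonal basis of vectors all of whose entries are roots of unity. A family of projections on $\C^n$ is flat if each member is.
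\end{definition}

On a one-dimensional space \eqref{tile} describes ordinary tilings. If $G$ is finite and the space is finite dimensional, put
\begin{equation}\label{h}
h(t)=\sum_g\tr(Q_gQ_{g+t})\Big/\sum_g\tr Q_g .
\end{equation}
This function is even and nonnegative, $h(0)=1$ and $1_A*h=1$. Hence $A$ is a weak tile.

\medskip

The next lemma uses Fuglede's group of local translations \cite{fug}.

\begin{lemma}\label{nec}
If $\Omega=A+[0,1)^2$ is stably spectral, then $A$ tiles $\Z^2$ with projections.
\end{lemma}
\begin{proof}
Take an orthogonal basis $e(\lambda\cdot x+\beta\cdot y)$ of $L^2(\Omega\times B)$. For $t\in\Z^2$ let $U_t$ be the unitary operator multiplying each basis function by $e(-\lambda\cdot t)$. For $a\in A$ let $P_a$ be multiplication by the indicator of $(a+[0,1)^2)\times B$. Comparing coefficients, we see that $U_{a'-a}$ acts on the range of $P_a$ as translation by $(a'-a,0)$, for every $a'\in A$. Therefore $Q_0=U_a^*P_aU_a$ does not depend on $a$. The projections $Q_g=U_gQ_0U_g^*$ satisfy $\sum_aQ_{g+a}=U_g(\sum_aP_a)U_g^*=I$.
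\end{proof}

The following partial converse is a matrix version of the fact behind Somlai's example \cite{som}, that the product of a tile and its tiling complement is spectral.

\begin{lemma}\label{suf}
Assume that the tiling equation of $A\subset\Z^2$ has a flat, $M\Z^2$-periodic solution. Then there is a finite set $B_0\subset\Z^m$ such that $A\times B_0$ has a spectrum of characters of finite order, all trivial on $M\Z^2\times\{0\}$. In particular, $A+[0,1)^2$ is stably spectral.
\end{lemma}
\begin{proof}
For $t\in\Z_M^2$ let $w_{t,k}\in\C^n$ be the vectors of a basis as in the definition of flatness of $Q_t$. Let $B_0$ be the set of all the pairs $(t,k)$, identified with the standard basis of $\Z^m$. Summing \eqref{tile} over a period and taking traces gives $|A||B_0|=M^2n$. For $\xi\in\Z_M^2$ and $1\le j\le n$ the function
$$\varphi_{\xi,j}(a,(t,k))=e(-\xi\cdot a/M)\cdot e(\xi\cdot t/M)\,w_{t,k}(j)$$
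is the restriction to $A\times B_0$ of a character of the required kind. Substituting $t=g+a$, we get
$$\langle\varphi_{\xi,j},\varphi_{\xi',j'}\rangle=n\sum_{g\in\Z_M^2}e((\xi-\xi')\cdot g/M)\sum_{a\in A}(Q_{g+a})_{jj'} .$$
This vanishes unless $(\xi,j)=(\xi',j')$, so we have a spectrum $\Lambda$. Then $\Lambda+\Z^{2+m}$ is a spectrum of $(A\times B_0)+[0,1)^{2+m}$.
\end{proof}

\section{From words to graphs}\label{sec3}

Let $\Gamma$ be a group given by a finite presentation, and let $w$ be a word in its generators. We say that $w$ {\it survives} if its image in some finite quotient of $\Gamma$ is nontrivial.

\begin{lemma}\label{sep}
No algorithm halts on all pairs $(\Gamma,w)$, answers ``yes'' whenever $w$ survives, and answers ``no'' whenever $w=1$ in $\Gamma$.
\end{lemma}
\begin{proof}
Kharlampovich, Myasnikov and Sapir \cite{kms} proved that for every computable function $f$ there is a finitely presented, residually finite group whose word problem cannot be solved in time $O(f)$. An algorithm as in the lemma has a computable, increasing bound $T$ on its running time. In a residually finite group every nontrivial word survives. So the algorithm would solve the word problem of each such group in time $O(n+T(2n))$ on words of length $n$, a contradiction.
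\end{proof}

A {\it resolution} of a finite graph is a family of projections $P_v$ on a nonzero Hilbert space, indexed by the vertices, such that $\sum_{v\in c}P_v=I$ for every maximal clique $c$.

\begin{lemma}\label{graph}
From $(\Gamma,w)$ one can compute a graph which has a flat resolution if $w$ survives, and has no resolution if $w=1$.
\end{lemma}
\begin{proof}
By an involution we mean a self-adjoint unitary operator.

\medskip

{\it Step 1.} Introduce unknown involutions $D,T$, and $s',s''$ for each generator $s$ of $\Gamma$. For a word $u$ let $\bar u$ be obtained by substituting $s's''$ for each $s$. We require that
\begin{itemize}
\item for each relator $r$, the operator $\bar r$ commutes with $D$ and all $s',s''$;
\item $T$ commutes with $\bar wD\bar w^{-1}$, and $TDT=-D$.
\end{itemize}
If $w=1$, then $\bar w$ is a product of operators $\bar r^{\pm1}$, so it commutes with $D$. Then $T$ both commutes and anticommutes with $D$, and there is no solution.

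Suppose that $w$ has image $w_0\ne1$ in a finite quotient $F$. Each generator permutes $F$ by left multiplication, and every permutation is a product of two permutations of order at most two. Let these act on $\ell^2(\{\pm1\}^F)$, as $s'$ and $s''$, by permuting the coordinates $\varepsilon_f$, $f\in F$. Let $D$ be multiplication by $\varepsilon_1$, and let $T$ change the sign of the coordinate $\varepsilon_1$. Then $\bar r=I$, and $\bar wD\bar w^{-1}$ is multiplication by $\varepsilon_{w_0}$. So we have a solution in signed permutation matrices.

If we introduce an unknown for each intermediate conjugate, the requirements become one equation $DD^-=-I$ and finitely many relations of the form $XYX=Z$.

\medskip

{\it Step 2.} We remove the relations $XYX=Z$ by two substitutions due to Slofstra \cite{slof}. Write $[a,b]=\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$. Each substitution is applied to all relations at once, with new unknowns for each relation. In extending a solution, we replace every old operator $W$ by $\diag(W,W)$.

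First replace $XYX=Z$ by
$$XEX'=YEE'=YY'Y''=ZZ'Z''=I,\qquad X'Y'X'=Z',\qquad X'Y''X'=Z''.$$
Three involutions with product $\pm I$ commute, so these imply $XYX=X'YX'=Z$. A solution extends by $E=[I,I]$, $X'=[X,X]$, $E'=[Y,Y]$, and
$$Y'=\diag(Y,I),\quad Y''=\diag(I,Y),\quad Z'=\diag(I,Z),\quad Z''=\diag(Z,I).$$
In the extended solution, every remaining relation $XYX=Z$ has $YZ=ZY$.

Next replace each remaining relation by
$$XY_1Y_2=YY_2Y_3=Y_3Y_4Y_5=XY_5Y_6=ZY_6Y_7=Y_1Y_4Y_7=I .$$
These imply $XYXZ=Y_1Y_3Y_5Y_7=Y_1Y_4Y_7=I$. A solution with $YZ=ZY$ extends by
\begin{gather*}
Y_1=[X,X],\quad Y_2=[I,I],\quad Y_3=[Y,Y],\quad Y_4=[YX,XY],\\
Y_5=\diag(YXY,X),\quad Y_6=\diag(ZY,I),\quad Y_7=\diag(Y,Z).
\end{gather*}
Now every equation says that a product of two or three distinct unknowns is $\pm I$.

\medskip

{\it Step 3.} The graph has vertices $(X,\pm1)$ for each unknown $X$, and vertices $(\eta,\sigma)$ for each equation $\eta$ and each assignment $\sigma$ of signs to its unknowns which satisfies it. We join $(X,1)$ to $(X,-1)$, we join $(\eta,\sigma)$ to $(\eta,\sigma')$ for $\sigma\neq\sigma'$, and we join $(X,\varepsilon)$ to $(\eta,\sigma)$ if $X$ occurs in $\eta$ and $\sigma(X)=-\varepsilon$. The maximal cliques are the sets
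$$\{(X,1),(X,-1)\},\qquad\{(\eta,\sigma)\}_\sigma,\qquad\{(X,\varepsilon)\}\cup\{(\eta,\sigma):\sigma(X)=-\varepsilon\}.$$
Given a resolution, put $X=P_{(X,1)}-P_{(X,-1)}$. Then $X=\sum_\sigma\sigma(X)P_{(\eta,\sigma)}$ for every $\eta$ containing $X$, so all equations hold. Hence there is no resolution if $w=1$. Conversely, a solution of the equations gives a resolution, consisting of the projections onto the corresponding joint eigenspaces.

Suppose that $w$ survives. Our solution consists of signed permutation matrices, which together with $-I$ generate a finite group $K$. Let $K$ act by left translation on the functions $f:K\to\C$ with $f(-k)=-f(k)$. This is again a solution. We identify the space with $\C^{|K|/2}$ by choosing one element from each pair $\pm k$. Every nonzero joint eigenspace above has the form $\{f:f(ck)=\chi(c)f(k),\ c\in C,\ k\in K\}$, where $C\ni-I$ is an Abelian subgroup and $\chi$ is a character of $C$. If $k_1,\dots,k_l$ represent the cosets $Ck$, then the functions $f_j(ck_i)=\chi(c)e(ij/l)$, $1\le j\le l$, form an orthogonal basis of this eigenspace. So this resolution is flat.
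\end{proof}

\section{From graphs to tiling equations}\label{sec4}

Fix a graph. We construct finitely many tiling equations in a group $\Z_N^2$ whose common solutions reproduce its resolutions.

\medskip

As in Greenfeld and Tao \cite{gt}, a solution will be viewed as the graph of a function. As in \cite{oa}, a bit will be stored by whether a coordinate of this function depends on a given input, and (E1)--(E4) below are operator versions of the tests used there. Those tests only involve commuting operators. To reach noncommuting ones we add clocks, which allow non-adjacent vertices to be switched on at different points. The role of (E5), which resembles that of the seeds in \cite{oa}, is to force each switch to be on somewhere.

\medskip

We use four kinds of indices.
\begin{itemize}
\item Every pair $\ell=\{u,v\}$ of distinct non-adjacent vertices is a {\it clock}.
\item Each clock $\ell=\{u,v\}$ has two {\it markers}, $(\ell,u)$ and $(\ell,v)$. We put $M(v)=\{(\ell,v):\ell\ni v\}$, and $M(c)=\bigcup_{v\in c}M(v)$ for a maximal clique $c$.
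\item Every {\it vertex} is an index.
\item There is a {\it slack} $(c,\mu)$ for each maximal clique $c$ and each $\mu\in M(c)$.
\end{itemize}
Markers, vertices and slacks are called {\it channels}. Note that $M(c)$ contains at most one marker of each clock.

\medskip

Assign distinct primes $p_i$ to the indices so that $p_\ell\equiv1\pmod{p_\mu}$ whenever $\mu$ is a marker of $\ell$. This is possible by Dirichlet's theorem. Let $N=\prod p_i$, identify $\Z_N$ with $\prod\Z_{p_i}$, and let $e_i$ be the coordinate vectors. The unknowns are projections $Q_{x,y}$, where $x,y\in\Z_N$.

\medskip

{\bf (E1)} We require $\sum_yQ_{x,y}=I$ for all $x$. This is the tiling equation of $\{0\}\times\Z_N$.

\medskip

For fixed $x$ the operators $P^i_a(x)=\sum_{y:\,y_i=a}Q_{x,y}$ are then commuting projections. If $J$ is a set of indices and $E\subset\Z_N\times\prod_{i\in J}\Z_{p_i}$, the identity
\begin{equation}\label{form}
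\sum_{(h,z)\in E}\ \prod_{i\in J}P^i_{y_i+z_i}(x+h)=I\qquad(x,y\in\Z_N)
\end{equation}
is the tiling equation of the preimage of $E$ in $\Z_N^2$. All further conditions have this form.

\medskip

{\bf (E2)} We restrict the dependence on $x$ as follows.
\begin{itemize}
\item For a marker $\mu$ of $\ell$, the projection $P^\mu_a(x)$ depends only on $x_\mu$ and $x_\ell$.
\item For a vertex $v$, the projection $P^v_a(x)$ depends only on $x_v$ and the $x_\ell$ with $\ell\ni v$.
\item For a slack $i$, the projection $P^i_a(x)$ depends only on $x_i$ and the clock coordinates.
\item For a clock $\ell$ with markers $\mu,\mu'$, the projection $P^\ell_{a+x_\ell}(x)$ depends only on $x_\mu$ and $x_{\mu'}$.
\end{itemize}
These amount to identities $P^i_{a+\sigma}(x+e_j)=P^i_a(x)$ with $\sigma\in\{0,1\}$. Each takes the form \eqref{form} when written as $P^i_{a+\sigma}(x+e_j)+\sum_{z\ne0}P^i_{a+z}(x)=I$. Observe that no channel depends on the coordinate of another channel.

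\medskip

{\bf (E3)} Let $i,j$ be two adjacent vertices, or a slack $(c,\mu)$ and the marker $\mu$. For $t\in\Z_{p_i}$ and $t'\in\Z_{p_j}$ put
$$P=P^i_a(x),\quad P'=P^i_a(x+te_i),\quad R=P^j_b(x),\quad R'=P^j_b(x+t'e_j).$$
We require, for all $t,t',x,a,b$, that
$$(I-P)(I-R)+(I-P')R+P(I-R')+P'R'=I .$$
By (E2) the four terms can be read at the points $x$, $x+te_i$, $x+t'e_j$ and $x+te_i+t'e_j$, respectively. So for fixed $t,t'$ this has the form \eqref{form}. It is equivalent to $(P-P')(R-R')=0$.

\medskip

{\bf (E4)} For each maximal clique $c$ let $J=J(c)$ consist of the vertices of $c$ and the slacks $(c,\mu)$. On $\prod_{i\in J}\Z_{p_i}$ consider the function
$$m(z)=1+\prod_{i\in J}(\delta_0-\delta_1)(z_i)\in\{0,1,2\}.$$
Let $(z^k)_k$ be a list in which each $z$ occurs $m(z)$ times. The sum of $m$ along any line in direction $e_i$ is $p_i$. So for each $i\in J$ we can choose $h_i^k\in\Z_{p_i}$ such that $k\mapsto z^k-h^k_ie_i$ is a bijection onto $\prod_{j\in J}\Z_{p_j}$. Put $h^k=\sum_{i\in J}h^k_ie_i$. The pairs $(h^k,z^k)$ are distinct, and we require \eqref{form} for the set $E$ of these pairs.

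\medskip

{\bf (E5)} For each marker $\mu$ of each clock $\ell$ we require, for all $x,a,b$, that
$$\sum_{s\in\Z_{p_\ell}}\ \sum_{t\in\Z_{p_\mu}}P^\mu_a(x+se_\ell+te_\mu)\,P^\ell_b(x+se_\ell+te_\mu)=I .$$

\begin{lemma}\label{complete}
If the graph has a flat resolution, then {\rm(E1)--(E5)} have a flat solution.
\end{lemma}
\begin{proof}
Label the two markers of each clock by $\theta(\mu)=0$ and $\theta(\mu')=1$. At a point $x$, call a marker $\mu$ of $\ell$ {\it on} if $x_\ell=\theta(\mu)$, and call a vertex $v$ on if all markers in $M(v)$ are on. Two non-adjacent vertices are never both on. Choose a maximal clique $c(x)$, depending only on the clock coordinates of $x$, which contains all vertices that are on.

Fix an ordering of the markers, and let $[\cdot]$ denote the least nonnegative residue. For $u\in c(x)$ define $y=y(x,u)\in\Z_N$ as follows.
\begin{itemize}
\item For a clock, $y_\ell=x_\ell+[x_\mu]+[x_{\mu'}]$.
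\item For a marker $\mu$ of $\ell$, let $y_\mu=x_\mu+1$ if $\mu$ is on, and $y_\mu=[x_\ell-\theta(\mu)]\bmod p_\mu$ otherwise.
\item For a vertex, $y_v=x_v$ if $v=u$ and $u$ is on, and $y_v=0$ otherwise.
\item For a slack $i=(c,\mu)$, let $y_i=x_i$ if $\mu$ is the first marker of $M(c)$ which is off, and $u$ is off or outside $c$. Otherwise let $y_i=0$.
\end{itemize}
Let $Q_{x,y}$ be the sum of the $P_u$ over all $u\in c(x)$ with $y(x,u)=y$. These projections are flat, and (E1) holds. For a vertex $v$, the operator $P^v_a(x)$ equals $\delta_{x_v}(a)P_v+\delta_0(a)(I-P_v)$ if $v$ is on, and $\delta_0(a)I$ otherwise. This gives (E2) for vertices, and it is clear for the other indices.

\medskip

Conditions (E3) and (E4) do not move the clock coordinates, so we may check them on the range of each $P_u$, $u\in c(x)$, separately. In each pair of (E3) at least one channel is constant in its own coordinate, so (E3) holds.

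For (E4), we claim that exactly one $i\in J(c)$ is given by the rule $y_i=x_i$, and the others by $y_i=0$. This is clear if $u$ is on and lies in $c$. Otherwise some marker of $M(c)$ is off, since if all were on, all vertices of $c$ would be on and $c=c(x)\ni u$. Then exactly one slack is selected, proving the claim. Consequently $y(x+h^k,u)=y(x,u)+h^k_ie_i$ in the coordinates $J(c)$. Now (E4) holds because $k\mapsto z^k-h^k_ie_i$ is a bijection.

\medskip

For (E5) put $p=p_\mu$ and $n=p_\ell$, and fix $x_{\mu'}$. The pairs $(x_\mu,x_\ell)$ giving a prescribed value of $y_\ell$ are $(t,\theta(\mu)+d-t)$, $0\le t<p$, for some $0\le d<n$. We must show that $y_\mu$ takes $p$ distinct values on them. If $d\ge p$, the values are the consecutive integers $d-t$. If $d<p$, then $t<d$ gives $1,\dots,d$, and $t=d$ gives $d+1$. Since $n\equiv1\pmod p$, the remaining $t$ give $0,-1,\dots,d+2-p$. These are distinct modulo $p$.
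\end{proof}

For the converse we must show that a marker cannot be off everywhere. For ordinary tilings this is immediate, as $p_\mu$ does not divide $p_\ell$. A sum of projections, however, can be a non-integral multiple of $I$, so we need a different argument.

\begin{lemma}\label{prime}
Let $n,p$ be distinct primes. Let $M_s$ be projections and $W_j$ bounded self-adjoint operators on a Hilbert space $\HH$, where $s,j\in\Z_n$. Assume that every $M_s$ commutes with every $W_j$, that $\sum_jW_j=pI$, and that for each $b$ the operators $M_sW_{b-s}$, $s\in\Z_n$, are projections with sum $I$. Then $\HH=0$.
\end{lemma}
\begin{proof}
Assume $\HH\neq0$. Let $\mathcal M$ and $\mathcal W$ be the unital $C^*$-algebras generated by the two families. Extend a pure state of $\mathcal M$ to a state $\phi$ of $B(\HH)$. For $0\le W\le I$ in $\mathcal W$, the functional $M\mapsto\phi(MW)$ on $\mathcal M$ lies between $0$ and $\phi$, so it is a multiple of $\phi$. Hence $\phi(MW)=\phi(M)\phi(W)$ for all $M\in\mathcal M$ and $W\in\mathcal W$. Define
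$$f(d)=\sum_s\phi(M_sM_{s+d}),\qquad g(d)=\sum_j\phi(W_jW_{j-d}).$$
Orthogonality of the projections $M_sW_{b-s}$ gives
$$f(d)g(d)=\sum_{s,j}\phi(M_sW_j\cdot M_{s+d}W_{j-d})=n\delta_0(d).$$
Summing the hypothesis over $b$ gives $p\sum_sM_s=nI$. So $f(0)=n/p$ and $g(0)=p$, while $\sum_dg(d)=p^2$. In particular $k=|\supp g|\ge2$.

\medskip

Let $\omega=e(1/n)$ and $\hat f(\xi)=\sum_df(d)\omega^{d\xi}$, and define $\hat g,\hat M,\hat W$ likewise. For $\xi\ne0$ we have $\hat M(\xi)\hat W(\xi)=0$, and therefore
$$\hat f(\xi)\hat g(\xi)=\phi\big(\hat M(\xi)^*\hat M(\xi)\hat W(\xi)\hat W(\xi)^*\big)=0 .$$
Every nonzero function on $\Z_n$ satisfies $|\supp f|+|\supp\hat f|\ge n+1$ \cite{unc}. Since $|\supp f|\le n+1-k$, we get $|\supp\hat f|\ge k$. Thus $\hat g$ vanishes on a set $\Xi$ of $k-1$ nonzero points.

\medskip

We finish as in the proof of Chebotar\"ev's theorem in \cite{unc}. The conditions
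$$\supp g_1\subset\supp g,\qquad \hat g_1|_\Xi=0,\qquad \hat g_1(0)=p\,g_1(0)$$
are linear over $\Q(\omega)$, and have the nonzero solution $g$. So they have a solution $g_1$ with values in $\Z[\omega]$, not all divisible by $1-\omega$. The polynomial $\sum_{d=0}^{n-1}g_1(d)z^d$ is divisible by $\prod_{\xi\in\Xi}(z-\omega^\xi)$. Its reduction modulo $1-\omega$ is a nonzero polynomial over $\mathbb F_n$, divisible by $(z-1)^{k-1}$. Its value at $1$ is $p$ times its constant term, so the constant term vanishes, and at most $k-1$ terms remain. Apply $(z\frac{d}{dz})^i$ for $0\le i\le k-2$ and put $z=1$. The resulting Vandermonde system forces all coefficients to vanish, a contradiction.
\end{proof}

\begin{lemma}\label{sound}
If {\rm(E1)--(E5)} have a solution on a nonzero Hilbert space $\HH$, then the graph has a resolution.
\end{lemma}
\begin{proof}
Passing to a cyclic subspace, we may assume that $\HH$ is separable.

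\medskip

{\it Activity.} Let $s=(s_\ell)$ denote the clock coordinates of $x$. For a channel $i$, let $\alpha_i(s)$ be the projection whose kernel consists of the vectors $\psi$ such that $P^i_a(x)\psi$ is independent of $x_i$ for every $a$. It belongs to the von Neumann algebra generated by the $P^i_a(x)$ with clock coordinates $s$. The kernel is invariant under these operators, because $P^i_a(x+te_i)P^i_b(x)\psi=\delta_a(b)P^i_b(x)\psi$ for $\psi$ in it. By (E2), the algebras of different channels at the same $s$ commute. So the $\alpha_i(s)$ commute with each other, and with all channel projections at $s$. We claim that
\begin{equation}\label{act}
\alpha_i(s)\alpha_j(s)=0\ \text{ for the pairs in (E3)},\qquad \prod_{i\in J(c)}(I-\alpha_i(s))=0\ \text{ for all }c.
\end{equation}
The first identity follows from $(P-P')(R-R')=0$, as the ranges of the self-adjoint operators $P-P'$ span a dense subspace of the range of $\alpha_i(s)$, and likewise for $j$. For the second, restrict to the range of the product. There (E4) reads $\sum_zm(z)\prod_iP^i_{y_i+z_i}(x)=I$. As $m(0)=2$, every product $\prod_iP^i_{y_i}(x)$ vanishes on this range. These products add up to $I$, so the range is zero.

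\medskip

{\it Markers.} Let $\mathcal C_\ell$ be the von Neumann algebra generated by all projections $P^i_a(x)$, where $i$ is the clock $\ell$ or one of its markers $\mu,\mu'$. Projections depending on disjoint sets of coordinates can be read at a common point $x$, so they commute. Hence $\mathcal C_\ell$ commutes with $\mathcal C_{\ell'}$ for $\ell'\ne\ell$, and with all projections of a vertex $v\notin\ell$.

The projection $\alpha_\mu(s)\in\mathcal C_\ell$ depends only on $s_\ell$. Suppose that a central projection of $\mathcal C_\ell$ is orthogonal to all the $\alpha_\mu(s)$, and restrict to its range. There $P^\mu_0(x)$ depends only on $x_\ell$, and we denote it by $M_{x_\ell}$. Fix $x_{\mu'}=0$, and write $P^\ell_{j+x_\ell}(x)=Z_j(x_\mu)$. Every $M_r$ commutes with every $Z_j(t)$, as both can be read at a point with $x_\ell=r$ and $x_\mu=t$. Condition (E5) gives $\sum_{r,t}M_rZ_{b-r}(t)=I$, and the terms of this sum are projections. So Lemma \ref{prime} applies with $W_j=\sum_tZ_j(t)$, and the central projection is zero.

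\medskip

{\it Switching the markers on.} Put $K_\ell=\ell^2(\Z_{p_\ell}\times\mathbb N)$. The space $\widetilde\HH=\HH\otimes\bigotimes_\ell K_\ell$ is a direct sum of copies of $\HH$, each labelled by some $s$. Let $\tilde\alpha_i$ act on each copy as $\alpha_i(s)$. These projections commute and satisfy \eqref{act}.

For a marker $\mu$ of $\ell$, the projection $\tilde\alpha_\mu$ lies in the von Neumann algebra $\mathcal D_\ell=\mathcal C_\ell\,\overline\otimes\,B(K_\ell)$. It is a sum of infinitely many orthogonal equivalent projections, so it is properly infinite. We have just shown that its central support is $I$. On a separable space, two properly infinite projections with the same central support are equivalent \cite[Corollary 6.3.5]{kr}. Hence there is $V_\mu\in\mathcal D_\ell$ with
$$V_\mu^*V_\mu=I,\qquad V_\mu V_\mu^*=\tilde\alpha_\mu .$$
The algebras $\mathcal D_\ell$ commute with each other, and $\mathcal D_\ell$ commutes with $\tilde\alpha_v$ if $v\notin\ell$. For a vertex $v$ define
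$$V_v=\prod_{\mu\in M(v)}V_\mu,\qquad P_v=V_v^*\,\tilde\alpha_v\,V_v .$$
This is a projection, because $\tilde\alpha_v$ commutes with $V_vV_v^*=\prod_{\mu\in M(v)}\tilde\alpha_\mu$.

Let $c$ be a maximal clique. The markers in $M(c)$ belong to distinct clocks, so $V_c=\prod_{\mu\in M(c)}V_\mu$ is an isometry with range projection $\prod_{\mu\in M(c)}\tilde\alpha_\mu$. If $v\in c$, then the clock of a marker in $M(c)\setminus M(v)$ does not contain $v$. Therefore $P_v=V_c^*\tilde\alpha_vV_c$. By \eqref{act}, the projections $\tilde\alpha_{(c,\mu)}$ vanish on the range of $V_c$, and so the pairwise orthogonal projections $\tilde\alpha_v$, $v\in c$, add up to the identity there. Thus $\sum_{v\in c}P_v=I$.
\end{proof}

\section{Lonely weak tiles as factors}\label{sec5}

We first merge the equations into one. We use a jigsaw construction of a kind familiar for ordinary tilings (see \cite{gt,mss}), in a form which also works for projections.

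\begin{lemma}\label{merge}
From nonempty finite sets $A_1,\dots,A_r\subset\Z^2$ one can compute a finite set $A\subset\Z^2$ and an integer $q$ with the following properties. If $A$ tiles with projections, then the tiling equations of the $A_j$ have a common solution. If they have a common flat $N\Z^2$-periodic solution, then the tiling equation of $A$ has a flat $qN\Z^2$-periodic solution.
\end{lemma}
\begin{proof}
Distances are taken in the maximum norm. Put $K=r+4$ and $\Sigma=\{0,\dots,q-1\}^2$ with $q$ large. Place pairs $D_k=\{y_k,y_k+(k,0)\}$, $2\le k\le K$, in $\Sigma$, at distance more than $10K$ from each other and from the complement of $\Sigma$. Let $F=\Sigma\setminus\bigcup D_k$, and let $u_1,\dots,u_4$ be the vectors $\pm(1,0),\pm(0,1)$. Define the {\it pieces}
$$R_1=F\cup\bigcup_{i=1}^4(D_{r+i}+qu_i),\qquad R_j=D_j\quad(2\le j\le r).$$
Together they form a complete system of residues modulo $q\Z^2$. Let
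$$A=\bigcup_{j=1}^r(qA_j+R_j).$$
A common solution $Q'$ for the $A_j$ gives a solution for $A$, namely $Q_{qt}=Q'_t$ and $Q_g=0$ for $g\notin q\Z^2$. This proves the second assertion.

\medskip

Now let $Q$ solve the tiling equation of $A$. Attach the projection $S^j_g=\sum_{a\in A_j}Q_{g+qa}$ to the translate $R_j-g$. The equation becomes
\begin{equation}\label{jig}
\sum_j\sum_{\rho\in R_j}S^j_{z+\rho}=I\qquad(z\in\Z^2).
\end{equation}
In words, the projections of the translates containing a given point add up to $I$. In particular, distinct translates which meet carry orthogonal projections.

Consider a translate of a piece which contains $y_k$ and is disjoint from $R_1$. Within distance $K$ of $y_k$ it can only contain points of $D_k$. Every point of $F$ has at least two other points of $F$ at distance $1$. So the point placed at $y_k$ belongs to one of the pairs, and that pair is placed exactly on $D_k$. The translate is therefore $R_k$ if $k\le r$, and $R_1-qu_i$ if $k=r+i$. Multiplying the identity at the point $y_k-g$ by $S^1_g$, we obtain
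$$S^1_g\le S^j_g\quad(2\le j\le r),\qquad S^1_g\le S^1_{g+qu_i}\quad(1\le i\le4).$$
Hence $S^1$ is $q\Z^2$-periodic, and \eqref{jig} gives $\Pi=\sum_{g\in\Sigma}S^1_g\le I$. So $\Pi$ is a projection. It dominates every $Q_g$, whence $\Pi=I$, and then \eqref{jig} forces $S^j_g=S^1_g$ for all $j$ and $g$. The operators $Q'_t=\sum_{g\in\Sigma}Q_{qt+g}$ now satisfy
$$\sum_{a\in A_j}Q'_{t+a}=\sum_{g\in\Sigma}S^j_{qt+g}=I .$$
They are projections, since the $Q_g$ in this sum are pairwise orthogonal.
\end{proof}

\begin{lemma}\label{red}
From $(\Gamma,w)$ one can compute a finite set $A\subset\Z^2$ and an integer $M$ with the following properties. If $w$ survives, then the tiling equation of $A$ has a flat $M\Z^2$-periodic solution. If $w=1$, then $A$ does not tile with projections.
\end{lemma}
\begin{proof}
Take the graph of Lemma \ref{graph} and the subsets of $\Z_N^2$ which express (E1)--(E5). Lift each to a set of representatives in $\Z^2$. Add two more sets, obtained from the first by moving one point by $(N,0)$ and by $(0,N)$, respectively. Subtracting the equations shows that every common solution is $N\Z^2$-periodic. So the common solutions are exactly the solutions of (E1)--(E5). Now apply Lemmas \ref{complete}, \ref{sound} and \ref{merge}, with $M=qN$.
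\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that an algorithm decides stable spectrality for all polyominoes which are lonely weak tiles. Given $(\Gamma,w)$, compute $A$ and $M$ by Lemma \ref{red}, and let $\Omega=A+[0,1)^2$. By Lemmas \ref{suf} and \ref{nec}, $\Omega$ is stably spectral if $w$ survives, and is not if $w=1$.

\medskip

First test whether $1_A*h=1$ for some $M\Z^2$-periodic $h\ge0$ with $h(0)=1$. This is a finite rational linear program. If there is no such $h$, then $w$ does not survive, by \eqref{h}, and we answer ``no''. Otherwise $\Omega$ is a weak tile, with the measure $\sum_{t\ne0}h(t)\delta_t$.

\medskip

Next test whether $A$ tiles $\Z^2$, and whether $A$ is spectral. Both are decidable, as recalled in Section \ref{sec2}. In either case $A$ tiles with projections, so $w\ne1$, and we answer ``yes''.

\medskip

In the remaining case $\Omega$ is a lonely weak tile. Indeed, a tiling by $\Omega$ induces a tiling by $A$ on almost every coset of $\Z^2$, and $\Omega$ is spectral if and only if $A$ is \cite{tnos}. We run the assumed algorithm on $\Omega$ and return its answer. The whole procedure contradicts Lemma \ref{sep}.
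\end{proof}

Finally, we make both factors lonely, by shifting fibres as in \cite{lonely}.

\begin{proof}[Proof of Theorem \ref{two}]
For some surviving word, the set $A$ of Lemma \ref{red} is neither a tile nor spectral, since otherwise testing these two properties would contradict Lemma \ref{sep}. Periodicity and \eqref{tile} show that $A$ embeds in $G=\Z_M^2$, where it is again neither a tile nor spectral. By Lemma \ref{suf}, $A\times B$ is spectral for a subset $B$ of a finite Abelian group $H$. Multiplying $B$ by a spectral non-tile \cite{tao}, we may assume that $B$ does not tile.

\medskip

Take a large prime $r$, a point $a_0\in A$, and distinct elements $k_h\in\Z_r$ for $h\in H$. Define $t:A\times\Z_r\to H$ by $t(a_0,k_h)=h$, and $t=0$ elsewhere. Let
$$P=\bigcup_{(a,k)\in A\times\Z_r}\{(a,k)\}\times(t(a,k)+B)\subset G\times\Z_r\times H .$$
For $\gamma\in\hat G$, $j\in\Z_r$ and $\rho\in\hat H$ we have
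$$\hat1_P(\gamma,j,\rho)=\hat1_B(\rho)\sum_{k\in\Z_r}\beta_k\,e(jk/r),\qquad \beta_k=\hat1_A(\gamma)+\gamma(a_0)\big(\rho(t(a_0,k))-1\big).$$
If $\rho$ is nontrivial, the sum is nonzero. For $j\ne0$ this holds because the $\beta_k$ are not all equal, and the $r$th cyclotomic polynomial is irreducible over $\Q(e(1/(|G||H|)))$. For $j=0$ the sum is $r\hat1_A(\gamma)-|H|\gamma(a_0)$, which is nonzero for all $\gamma$ when $r$ is large.

So in an orthogonal set of characters on $P$, the distinct components $\rho$ are orthogonal on $B$. For fixed $j$ and $\rho$, the components $\gamma$ are orthogonal on $A$. As $|P|=r|A||B|$, the set $P$ can only be spectral if both $A$ and $B$ are. Also, a tiling by $P$ induces a tiling of $H$ by $B$. Hence $P$ is neither spectral nor a tile. The same is true of the set $P'$ obtained by exchanging the roles of $A$ and $B$, with a large prime $r'$.

\medskip

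The product $P\times P'$ lies over the spectral set $A\times\Z_r\times B\times\Z_{r'}$, and its fibres are translates of the spectral set $B\times A$. The product of the two spectra is a spectrum of $P\times P'$: characters with different fibre components are orthogonal on each fibre, and the others are orthogonal on the base. The proof of Lemma \ref{nec} applies in finite groups, so \eqref{h} shows that $P$ and $P'$ are weak tiles.

\medskip

It remains to apply the standard lifting \cite{tao,mat,tnos}, as in \cite[Section 3]{lonely}. Regard a subset of $\Z_{n_1}\times\dots\times\Z_{n_d}$ as a subset of a box in $\Z^d$, repeat it $k$ times in each direction, and add the unit cube. This operation commutes with products, and preserves spectrality and weak tiling. For large $k$ it also preserves the failure of spectrality and of tiling. The lifts of $P$ and $P'$ are the required sets.
\end{proof}

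The second factor in Lemma \ref{suf} has unbounded dimension. We do not know whether Theorem \ref{main} holds when this dimension is fixed, or for finite unions of unit intervals on the line.

\end{document}
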